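\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,mathtools,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mk}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Boundary values of Sobolev functions on arbitrary domains in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

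\begin{abstract}
We prove that the trace theorem of Douglas and Gagliardo has an analogue on every bounded domain of an unbounded PI--space, for every $1<p<\infty$. The least $p$--energy of an extension of a continuous boundary function $f$ is comparable to $\iint|f(\xi)-f(\zeta)|^p\,dJ$, where $J$ is a measure on pairs of boundary points and the constants do not depend on the domain. When the visible boundary is large, we give an explicit formula for this energy in terms of Hausdorff content, and we characterize the traces of all functions of finite energy. The formula applies to every bounded Euclidean domain with uniformly $p$--fat complement, and so to every bounded simply connected planar domain.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $1<p<\infty$. We define the energy of a function $f\in C(\partial\Omega)$ as
\begin{equation}\label{energy}
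\En(f)=\inf\left\{\int_\Omega|\nabla u|^p\,dx:\ u\in C(\overline\Omega)\cap W^{1,p}(\Omega),\ u=f\text{ on }\partial\Omega\right\},
\end{equation}
where $\inf\emptyset=\infty$. The functions of finite energy are the data to which the Dirichlet principle applies. By the results of Douglas \cite{douglas} for the disc and $p=2$, and of Gagliardo \cite{gag} for Lipschitz domains,
\begin{equation}\label{gagliardo}
\En(f)\approx\int_{\partial\Omega}\int_{\partial\Omega}\frac{|f(\xi)-f(\zeta)|^p}{|\xi-\zeta|^{n+p-2}}\,d\Ha^{n-1}(\xi)\,d\Ha^{n-1}(\zeta).
\end{equation}

It is natural to ask what replaces \eqref{gagliardo} on a general domain. Its boundary has no preferred measure, the domain need not support a Poincar\'e inequality, and nearby boundary points may communicate only through very narrow passages. Moreover, functions in $W^{1,p}(\Omega)$ need not extend to $\R^n$. The question is therefore different from that of restricting $W^{1,p}(\R^n)$ to a closed set, as in \cite{jw,vt}.

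For $p=2$, Doob \cite{doob} found an answer on the Martin boundary by means of linear potential theory. For $p>n$, where points have positive capacity, Shvartsman \cite{shv} described the boundary values on an arbitrary domain. For the remaining exponents, the results that we know of require special geometry. Cusps are treated in \cite{mp}, and John or uniform domains with a regular boundary measure in \cite{maly,gs}.

The visible boundary offers a way past such assumptions. It consists of the boundary points that can be reached from a given $z\in\Omega$ by a John path, and Koskela and Lehrb\"ack \cite{kl} used it to prove Hardy inequalities. It was shown to be large by Koskela, Nandi, and Nicolau \cite{knn} for simply connected planar domains, by Azzam \cite{azzam} for domains with thick complement in $\R^n$, and by Gibara and Korte \cite{gk} for domains with thick boundary in Ahlfors regular spaces with a suitable Poincar\'e inequality.

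Eriksson-Bique, Gibara, Korte, and Shanmugalingam \cite{egks} extended this to doubling spaces and applied it to traces. They showed that Sobolev functions have traces in a Besov space on a compact piece of the visible boundary, provided that $\Omega$ itself is doubling and supports a Poincar\'e inequality. This gives a necessary condition for a function to be a trace, but does not identify the trace space.

Our main result is that a two-sided formula like \eqref{gagliardo} holds with no condition on the shape of the domain. In a metric measure space, $\En(f)$ is defined by \eqref{energy} with $N^{1,p}(\Omega)$ and $\int_\Omega g_u^p\,d\mu$ in place of their Euclidean counterparts.

\begin{theorem}\label{main}
Let $(X,d,\mu)$ be a complete, unbounded, geodesic and doubling metric measure space supporting a weak $(1,p)$--Poincar\'e inequality, $1<p<\infty$. Let $\Omega\subset X$ be any nonempty bounded open set. Then there is a symmetric Borel measure $J$ on $\partial\Omega\times\partial\Omega$, vanishing on the diagonal, such that
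\begin{equation}\label{mainformula}
\frac1C\,\En(f)\le\iint|f(\xi)-f(\zeta)|^p\,dJ(\xi,\zeta)\le C\,\En(f)
\end{equation}
for all $f\in C(\partial\Omega)$. The constant $C$ depends only on $p$ and on the doubling and Poincar\'e constants of $X$.
\end{theorem}

One step in the construction of $J$ uses a separation argument, so in this generality we do not have a closed formula for it. A large visible boundary does yield an explicit formula for $\En$. Write $d_\Omega(z)=d(z,X\setminus\Omega)$, and fix $c\ge1$ and $0<\theta<p$. For $z\in\Omega$, let
\[
\Ha_z(E)=\frac{d_\Omega(z)^\theta}{\mu\big(B(z,d_\Omega(z))\big)}\,
\inf\left\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i^\theta}:E\subset\bigcup_iB(x_i,r_i),\ r_i\le d_\Omega(z)\right\}
\]
be the Hausdorff content of codimension $\theta$, normalized at $z$. We say that the visible boundary is large if there is $C_0>0$ such that, for all $z\in\Omega$,
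\begin{equation}\label{visible}
\Ha_z\big(\{\xi\in\partial\Omega:\text{ some $c$--John path leads from $z$ to $\xi$}\}\big)\ge C_0 .
\end{equation}

A boundary point may be approached from several sides. We therefore let $\V$ be the set of $c$--John paths ending on $\partial\Omega$, two paths being identified if they share a final subpath. Let $\V_z\subset\V$ consist of the classes of paths that start in $B(z,d_\Omega(z)/2)$. The content of a subset of $\V$ is the content of its set of endpoints, and ``almost everywhere'' on $\V$ refers to this content. A function on $\partial\Omega$ is regarded as a function on $\V$ by evaluation at the endpoint. For any $f:\V\to\R$, set
\begin{equation}\label{besov}
\osc(f,z)^p=\inf_{a\in\R}\int_{\V_z}|f-a|^p\,d\Ha_z,
\qquad
\|f\|_\V^p=\int_\Omega\left(\frac{\osc(f,z)}{d_\Omega(z)}\right)^pd\mu(z).
\end{equation}
Here $\int_E h\,d\Ha_z=\int_0^\infty\Ha_z(E\cap\{h>t\})\,dt$, and the integral over $\Omega$ is an upper integral.

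\begin{theorem}\label{main2}
Let $X$ and $\Omega$ be as in Theorem \ref{main}, and suppose that \eqref{visible} holds with $0<\theta<p$. Let $D^p(\Omega)=\{u\in N^{1,p}_{\rm loc}(\Omega):g_u\in L^p(\Omega)\}$.
\begin{enumerate}
\item[(i)] For every $f\in C(\partial\Omega)$, we have $\En(f)\approx\|f\|_\V^p$.
\item[(ii)] If $u\in D^p(\Omega)$, then the mean of $u$ over $B(z,d_\Omega(z)/10)$ has a limit $Tu(\gamma)$ as $z$ tends to the boundary along almost every $\gamma\in\V$. Moreover, $Tu=0$ almost everywhere if and only if $u\in N^{1,p}_0(\Omega)$.
\item[(iii)] A function $f:\V\to\R$ agrees almost everywhere with $Tu$ for some $u\in D^p(\Omega)$ if and only if $\|f\|_\V<\infty$. The infimum of $\int_\Omega g_u^p\,d\mu$ over such $u$ is comparable to $\|f\|_\V^p$.
\end{enumerate}
The constants depend only on $p,\theta,c,C_0$ and the doubling and Poincar\'e constants.
\end{theorem}

The visibility theorems above supply the hypothesis. By \cite[Theorem 1.1]{egks} and \cite{kz}, condition \eqref{visible} holds for some $\theta<p$ whenever $\partial\Omega$ is uniformly thick in some codimension less than $p$. In $\R^n$ it holds when the complement is uniformly $p$--fat, by \cite{lewis,azzam}, and for $p>n$ it holds on every domain with $\theta=n$ and $c=1$. By \cite{knn}, it holds on every bounded simply connected planar domain for any $1<\theta<\min\{p,2\}$. In all of these cases, the visible boundary alone decides whether $f$ has finite energy.

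To prove Theorem \ref{main}, we replace balls contained in $\Omega$ by balls in which the complement is too small to obstruct the view. These are organized into trees, which are joined to each other where the view becomes obstructed. We show that every path across $\Omega$ can be followed in this network at comparable cost.

Two of the tools have close precedents. Lemma \ref{lem:hardy} is a metric version of the capacitary distance Hardy inequality, proved in $\R^n$ by Chen, Xiao, Yang, Yuan, and Zhang for $p=2$ and by Hara for all $p$; see \cite{hara}. Our proof adapts the absorption argument of Wannebo \cite{wan}. Lemma \ref{lem:tree} concerns traces on weighted trees. This problem was studied by Fefferman and Klartag \cite{fk}, and a trace formula for arbitrary finite trees appears in \cite{planar}. We prove both lemmas in the form that we need.

Section 2 collects the preliminaries. In Section 3 we construct $J$, and in Section 4 we prove the two theorems. Section 5 shows that neither \eqref{visible} nor the inequality $\theta<p$ can be dropped from Theorem \ref{main2}.

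\section{Preliminaries}

From now on, $X$, $p$ and $\Omega$ are as in Theorem \ref{main}, and $p'=p/(p-1)$. The measure $\mu$ is Borel regular and doubling, so $0<\mu(2B)\le c_d\,\mu(B)<\infty$ for all balls $B$. Balls are open, paths are rectifiable and parametrized by arclength, and $u_E=\fint_Eu\,d\mu$. The constants in $\lesssim$ and $\approx$ depend only on $p$ and the doubling and Poincar\'e constants unless we say otherwise.

We write $N^{1,p}$ for the Newton--Sobolev space and $g_u$ for the minimal $p$--weak upper gradient of $u$. In $\R^n$ these correspond to $W^{1,p}$ and $|\nabla u|$. The standard facts quoted below can be found in \cite{bb,hkst}.

\begin{definition}
The space $X$ supports a weak $(1,p)$--Poincar\'e inequality if there are $c_P,\lambda_P\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\le c_P\,r\left(\fint_{\lambda_PB}g_u^p\,d\mu\right)^{1/p}
\]
for all balls $B$ of radius $r$ and all $u\in N^{1,p}_{\rm loc}(X)$.
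\end{definition}

\begin{remark}
A complete doubling space with this property is bi-Lipschitz equivalent to a geodesic one, so geodesicity is no restriction in Theorem \ref{main}. In a geodesic space the inequality improves to
\begin{equation}\label{pp}
\int_B|u-u_B|^p\,d\mu\lesssim r^p\int_Bg_u^p\,d\mu .
\end{equation}
By \cite{kz}, there is also a $(1,q)$--Poincar\'e inequality for some $1\le q<p$, again with the same ball on both sides. Let $M$ be the noncentred maximal operator and $M_qg=(Mg^q)^{1/q}$. Both are bounded on $L^p(X)$. For continuous $u\in N^{1,p}(X)$, the usual telescoping argument gives
\begin{equation}\label{pointwise}
|u(x)-u(y)|\lesssim d(x,y)\big(M_q(g_u\one_B)(x)+M_q(g_u\one_B)(y)\big),\qquad x,y\in\tfrac15B .
\end{equation}
\end{remark}

The space $N_0^{1,p}(\Omega)$ is the closure in $N^{1,p}(\Omega)$ of the Lipschitz functions with compact support in $\Omega$. A function $u\in N^{1,p}(\Omega)$ belongs to it if and only if its zero extension lies in $N^{1,p}(X)$. Equivalently, $u$ tends to $0$ along $p$--almost every path in $\Omega$ that ends on $\partial\Omega$. We put
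\[
\A=C(\overline\Omega)\cap N^{1,p}(\Omega),\qquad \A_0=\{u\in\A:u=0\text{ on }\partial\Omega\},
\]
and extend the functions of $\A_0$ to $X$ by zero.

\begin{definition}
A path $\gamma:[0,L]\to\overline\Omega$ is $c$--John if $L-t\le c\,d_\Omega(\gamma(t))$ for all $t$. It is a crosscut if its endpoints lie on $\partial\Omega$ and $\gamma((0,L))\subset\Omega$.
\end{definition}

We use the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Theorems 2.2 and 4.1]{hk}. There are constants $A,b\ge2$ and a bounded number of systems of cubes with the following properties. Each system is a nested sequence of Borel partitions of $X$, indexed by the generation $k\in\mathbb Z$. A cube $Q$ of generation $k$ has a centre $x_Q$ and a radius $r_Q$, equal to a fixed multiple of $b^{-k}$, with
\[
B(x_Q,r_Q/A)\subset Q\subset B_Q:=B(x_Q,r_Q).
\]
Every ball of radius $r$ lies in a cube $Q$ of some system with $r\le r_Q\le Ar$.

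A cube is always understood to come with its system and generation. We write $P\preceq Q$ if $P$ is $Q$ or one of its descendants, and we set
\[
w_Q=\mu(Q)\,r_Q^{-p},\qquad K=240A,\qquad \Lambda=2bK .
\]

\section{The Construction}\label{sec:construction}

In this section we build the measure $J$. The construction involves small parameters $\eta$, $\delta$ and $\tau$ in $(0,1)$. They are chosen in this order, in terms of $p$ and the constants of $X$ only: $\eta$ in Lemma \ref{lem:transparent}, and $\delta$ and $\tau$ in Lemma \ref{lem:trace}.

\begin{definition}
A ball $B$ of radius $r$ is opaque if
\[
\delta\int_B|v|^p\,d\mu\le r^p\int_Bg_v^p\,d\mu\qquad\text{for all }v\in\A_0 .
\]
Otherwise it is transparent.
\end{definition}

If $r<d_\Omega(x)$, then some $v\in\A_0$ equals $1$ on $B(x,r)$. Hence every opaque ball $B(x,r)$ has $r\ge d_\Omega(x)$.

\begin{definition}
A cube $Q$ is good if there is a transparent ball $B^Q$ of radius at most $\Lambda r_Q$ such that $3B_Q\subset\frac15B^Q$. We fix one such ball. A good cube is marked if some opaque ball has its centre in $\Lambda B_Q$ and its radius in $[r_Q,\Lambda r_Q]$. The set of marked cubes from all systems is denoted by $\Mk$. Two distinct marked cubes are linked if they have the same generation and intersect.
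\end{definition}

\underline{\bf Step 1}: \emph{Averages.} Let $B$ be transparent, with radius $r$. Take $v\ge0$ in $\A_0$ that violates the defining inequality. For small $\delta$, \eqref{pp} gives $v_B\ge\frac12(\fint_Bv^p\,d\mu)^{1/p}>0$. Thus $\varphi^B=v/v_B$ is a nonnegative function in $\A_0$ with
\begin{equation}\label{test}
\fint_B\big(|\varphi^B-1|^p+r^pg_{\varphi^B}^p\big)\,d\mu\lesssim\delta .
\end{equation}
Define
\[
G_B=\big\{x\in\tfrac15B:\ \varphi^B(x)\ge\tfrac12,\ \ rM_q(g_{\varphi^B}\one_B)(x)\le\eta\big\}\subset\Omega .
\]
By \eqref{test} and the maximal theorem, $\mu(\frac15B\setminus G_B)\lesssim\eta^{-p}\delta\,\mu(B)$. We take $\delta$ so small that
\begin{equation}\label{most}
\mu(Q\setminus G_B)\le\tfrac14\mu(Q)\quad\text{for every cube $Q\subset\tfrac15B$ with $r\le b\Lambda r_Q$.}
\end{equation}
For a good cube $Q$ and $u\in\A$, set $G_Q=Q\cap G_{B^Q}$ and $u[Q]=\fint_{G_Q}u\,d\mu$.

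A good cube has most of its measure in $\Omega$. Since $\mu(X)=\infty$, the radii of good cubes are bounded above, and each generation contains only finitely many of them. A marked cube $Q$ satisfies $\dist(x_Q,\partial\Omega)\lesssim r_Q$.

\underline{\bf Step 2}: \emph{Trees.} Join each good cube $Q$ to its parent, if the parent is good, by an edge of weight $w_Q$. To each marked cube $Q$ attach a new leaf $Q^*$ by an edge of weight $\tau w_Q$. This produces countably many rooted, locally finite trees. Every root is marked, because its parent $P$ is not good and so $15B_P$ is opaque.

The terminals of such a tree $T$ are its leaves $Q^*$, together with the infinite rays from the root whose cubes shrink to a point of $\partial\Omega$. We write $\partial T$ for the set of terminals, $\partial_eT$ for those below an edge $e$, and $w_e$ for the weight of $e$. The sets $\partial_eT$ generate the topology of $\partial T$. This space is compact because small marked cubes are close to $\partial\Omega$.

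\underline{\bf Step 3}: \emph{A measure for each tree.} For a probability measure $\omega$ on $\partial T$, let
\[
I(\omega)=\sum_e\omega(\partial_eT)^{p'}w_e^{1-p'} .
\]
If no $\omega$ has $I(\omega)<\infty$, set $J_T=0$. Otherwise let $\omega$ be a minimizer, which exists by compactness and lower semicontinuity. Put $I=I(\omega)$ and
\[
h_e=\big(\omega(\partial_eT)/w_e\big)^{p'-1},\qquad U(x)=\sum_{e:\,x\in\partial_eT}h_e .
\]
Then $\int U\,d\omega=I$, and the first variation gives
\begin{equation}\label{variation}
\int U\,d\omega'\ge I\quad\text{for every probability measure $\omega'$ with $I(\omega')<\infty$.}
\end{equation}
Applying this to normalized restrictions of $\omega$, we find that $U=I$ $\omega$--almost everywhere. Since $h_e=0$ when $\omega(\partial_eT)=0$, it follows that $U\le I$ everywhere.

Call $x$ regular if $U(x)=I$. Every edge above a regular terminal has $h_e>0$. Indeed, the sum would otherwise reach $I$ at a nonterminal vertex of positive mass, and would exceed $I$ below that vertex.

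To an edge $e$ with $h_e>0$ assign the interval $\Delta_e=(s_e-h_e,s_e]$, where $s_e$ is $I$ minus the sum of $h_{e'}$ over the edges $e'$ strictly above $e$. For regular $x$, the intervals of the edges above $x$ partition $(0,I]$. Let $Y_s(x)=\partial_eT$, where $e$ is the edge above $x$ with $s\in\Delta_e$, and let $Y_s(x)=\partial T$ for $s>I$. For each $s$ these cells partition the regular terminals. Define the symmetric measure $J_T$ by
\begin{equation}\label{JT}
\iint\Phi\,dJ_T=\int_0^\infty\int_{\partial T}\fint_{Y_s(x)}\Phi(x,y)\,d\omega(y)\,d\omega(x)\,\frac{ds}{s^p}.
\end{equation}

\underline{\bf Step 4}: \emph{Return to the boundary.} On pairs of distinct terminals, let $\mathcal J$ be the sum of all the $J_T$ and of a point mass $w_Q+w_P$ at $(Q^*,P^*)$ for each linked pair $(Q,P)$. Lemma \ref{lem:measures} will provide probability measures $\nu_Q$ on $\partial\Omega$, $Q\in\Mk$, such that
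\begin{equation}\label{transport}
\sum_{Q\in\Mk}w_Q\int_{\partial\Omega}|u-u[Q]|^p\,d\nu_Q\lesssim\int_\Omega g_u^p\,d\mu\qquad\text{for all }u\in\A .
\end{equation}
Any such family will do. For a terminal $x$, let $\nu_x=\nu_Q$ if $x=Q^*$, and let $\nu_x$ be the Dirac mass at the limit point if $x$ is a ray. We define $J$ as the restriction of
\[
\iint\nu_x\otimes\nu_y\,d\mathcal J(x,y)
\]
to the complement of the diagonal.

\section{Proof of Results}\label{sec:proof}

We first show that the boundary can be ignored in a transparent ball, and then construct the measures $\nu_Q$. After that we compare the energy on $\Omega$ with the energy on the trees.

For $u\in\A$, write $g_u^*=M_q(g_u\one_\Omega)$ and $H_u=Mg_u^*$. Then $\int_XH_u^p\,d\mu\lesssim\int_\Omega g_u^p\,d\mu$.

\begin{lemma}\label{lem:transparent}
Let $u\in\A$ and let $Q$ be good. Then $|u-u[Q]|\lesssim r_QH_u$ almost everywhere on $G_Q$. If $P$ is a good child of $Q$, or is linked to $Q$, then
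\begin{equation}\label{neighbours}
|u[Q]-u[P]|\lesssim r_Q\inf_QH_u .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be transparent with radius $r$, and let $x,y\in G_B$ satisfy $t=|u(x)-u(y)|>0$. The function
\[
v=\min\{|u-u(y)|/t,\ 2\varphi^B\}
\]
belongs to $\A_0$, and so to $N^{1,p}(X)$. It has $v(x)=1$, $v(y)=0$ and $g_v\le t^{-1}g_u\one_\Omega+2g_{\varphi^B}$. By \eqref{pointwise},
\[
1\le Crt^{-1}\big(g_u^*(x)+g_u^*(y)\big)+C\eta .
\]
Fix $\eta$ with $C\eta\le\frac12$. Then
\begin{equation}\label{inner}
|u(x)-u(y)|\lesssim r\big(g_u^*(x)+g_u^*(y)\big),\qquad x,y\in G_B .
\end{equation}
Taking $B=B^Q$ and averaging over $y\in G_Q$ proves the first claim.

For the second, note that $P\subset3B_Q$. By \eqref{most}, the set $E=G_P\cap G_{B^Q}$ has measure at least $\mu(P)/2$. Apply \eqref{inner} in $B^Q$ and in $B^P$. It follows that $u[Q]$ and $u[P]$ both differ from $u_E$ by at most $Cr_Q\fint_{3B_Q}g_u^*\,d\mu\le Cr_Q\inf_QH_u$.
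\end{proof}

The next lemma is a Hardy inequality that holds on every open set. In it, and in the two lemmas that follow, the constants also depend on $\delta$.

\begin{lemma}\label{lem:hardy}
For all $v\in\A_0$,
\[
\sum_{Q\in\Mk}r_Q^{-p}\int_Q|v|^p\,d\mu\lesssim\int_Xg_v^p\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $Q\in\Mk$ and $2\Lambda\le t\le2\Lambda+1$. The ball $tB_Q$ contains an opaque ball of comparable radius, so \eqref{pp} gives $\int_{tB_Q}|v|^p\,d\mu\lesssim r_Q^p\int_{tB_Q}g_v^p\,d\mu$. Fix $N>p'$ and put
\[
\chi_Q=\min\big\{1,\big(2\Lambda+1-d(\cdot,x_Q)/r_Q\big)_+\big\}^N .
\]
The superlevel sets of $\chi_Q$ are balls $tB_Q$ as above. Integrating over the levels,
\begin{equation}\label{friedrichs}
r_Q^{-p}\int\chi_Q|v|^p\,d\mu\lesssim\int\chi_Q\,g_v^p\,d\mu .
\end{equation}

It suffices to treat a finite subfamily of $\Mk$, to which we now restrict. Let $\Phi_k$ be the sum of the $\chi_Q$ of generation at most $k$, let $\Phi$ be the sum of all of them, and let
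\[
S=\max_Q\,r_Q^{-1}\chi_Q^{1/p}.
\]
Within one generation the supports have bounded overlap. Hence $\Phi_k-\Phi_{k-1}\lesssim1$, and $\Phi_k$ has bounded oscillation on the support of each $\chi_Q$ of generation $k$.

We have $\chi_Q\le\min\{1,Sr_Q\}^p$ and $p(N-1)/N>1$. Summing two geometric series gives
\[
g_\Phi\lesssim\sum_Qr_Q^{-1}\chi_Q^{(N-1)/N}\lesssim S .
\]
Also, if $S(x)$ is attained by a cube $P$ of generation $k$, then $\chi_Q(x)\le(r_Q/r_P)^p$ for all $Q$, and so $\Phi(x)-\Phi_k(x)\lesssim1$.

Write $k(Q)$ for the generation of $Q$. For $0<\eps\le1$, these facts and \eqref{friedrichs} give
\begin{align*}
\int S^pe^{\eps\Phi}|v|^p\,d\mu
&\lesssim\sum_Qr_Q^{-p}\int\chi_Qe^{\eps\Phi_{k(Q)}}|v|^p\,d\mu\\
&\lesssim\sum_k\int(\Phi_k-\Phi_{k-1})e^{\eps\Phi_k}g_v^p\,d\mu
\lesssim\frac1\eps\int e^{\eps\Phi}g_v^p\,d\mu,
\end{align*}
with constants independent of $\eps$. Replacing $v$ by $ve^{-\eps\Phi/p}\in\A_0$, we obtain
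\[
\int S^p|v|^p\,d\mu\le\frac C\eps\int g_v^p\,d\mu+C\eps^{p-1}\int S^p|v|^p\,d\mu .
\]
The last term is finite and can be absorbed for small $\eps$. Since $\sum_Qr_Q^{-p}\one_Q\lesssim S^p$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $Q$ is good and $\varphi=\varphi^{B^Q}$, then
\begin{equation}\label{localhardy}
\sum_{P\in\Mk,\,P\preceq Q}r_P^{-p}\int_P\varphi^p\,d\mu\lesssim w_Q .
\end{equation}
Moreover, for every measurable $H\ge0$,
\begin{equation}\label{sparse}
\sum_{Q\in\Mk}\mu(Q)\inf_QH^p\lesssim\int_XH^p\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $\varphi$ by a Lipschitz cutoff that equals $1$ on $\frac15B^Q$ and is supported in $B^Q$. By \eqref{test}, the product has energy at most $Cw_Q$. Thus Lemma \ref{lem:hardy} gives \eqref{localhardy}.

Since $\varphi\ge\frac12$ on $G_Q$, the marked descendants that lie $k$ or more generations below $Q$ cover a part of $G_Q$ of measure at most $Cb^{-kp}\mu(Q)$. Fix $k$ so large that the remaining part $E_Q$ has measure at least $\mu(Q)/2$. In each system, a point belongs to at most $k$ of the sets $E_Q$ with $Q$ marked. This proves \eqref{sparse}.
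\end{proof}

\begin{lemma}\label{lem:measures}
There are probability measures $\nu_Q$ on $\partial\Omega$ that satisfy \eqref{transport}.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m\in\A$, and view $\mathbf u=(u_1,\dots,u_m)$ as a map into $\R^m$ with the $\ell^p$ norm. The function $v=\dist(\mathbf u,\mathbf u(\partial\Omega))$ lies in $\A_0$, and differentiation along paths gives $g_v^p\le\sum_jg_{u_j}^p$ in $\Omega$.

Put $H=(\sum_jH_{u_j}^p)^{1/p}$. Choose $\xi_Q\in\partial\Omega$ so that $\mathbf u(\xi_Q)$ is as close as possible to $\mathbf u[Q]$. By Lemma \ref{lem:transparent},
\[
\|\mathbf u(\xi_Q)-\mathbf u[Q]\|\le\fint_{G_Q}\big(v+\|\mathbf u-\mathbf u[Q]\|\big)\,d\mu\lesssim v_Q+r_Q\inf_QMH .
\]
Lemma \ref{lem:hardy} and \eqref{sparse} now give, with $C_1$ independent of $m$,
\begin{equation}\label{vector}
\sum_j\sum_{Q\in\Mk}w_Q|u_j(\xi_Q)-u_j[Q]|^p\le C_1\sum_j\int_\Omega g_{u_j}^p\,d\mu .
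\end{equation}

The families $\nu=(\nu_Q)$ form a compact convex set in the product of the weak$^*$ topologies. For $u\in\A$ and finite $\mathcal F\subset\Mk$, the function
\[
L_{u,\mathcal F}(\nu)=\sum_{Q\in\mathcal F}w_Q\int|u-u[Q]|^p\,d\nu_Q-C_1\int_\Omega g_u^p\,d\mu
\]
is continuous and affine. We need a $\nu$ at which all of these functions are nonpositive. If there is none, then by compactness there is none for some finite collection $L_{u_j,\mathcal F_j}$, $1\le j\le m$. Separation in $\R^m$ gives $\lambda_j\ge0$ with $\sum_j\lambda_jL_{u_j,\mathcal F_j}(\nu)>0$ for every $\nu$. Taking Dirac masses for the $\nu_Q$, this contradicts \eqref{vector} for the functions $\lambda_j^{1/p}u_j$.
\end{proof}

We turn to the trees. A length function $\ell$ assigns a number $\ell_e\ge0$ to each edge, and its energy is $\sum_ew_e\ell_e^p$. For $f:\partial T\to\R$, let $\En_T(f)$ be the infimum of the energies of those $\ell$ for which the path between any two terminals $x,y$ has length at least $|f(x)-f(y)|$.

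\begin{lemma}\label{lem:tree}
For every Borel function $f$ on $\partial T$,
\[
\iint|f(x)-f(y)|^p\,dJ_T\lesssim\En_T(f).
\]
If $f$ is continuous, the reverse inequality also holds. The constants depend only on $p$.
\end{lemma}

\begin{proof}
We use the following standard consequence of the minimax theorem; compare \cite[Theorem 2.5.1]{ah}. If $F\subset\partial T$ is compact, then the infimum of the energies of those $\ell$ that give length at least $1$ to all paths from the root to $F$ equals $(\inf I(\omega'))^{1-p}$. Here $\omega'$ ranges over the probability measures on $F$.

Suppose that a set is a countable union of compact sets carrying no probability measure with $I(\omega')<\infty$. Such a set contains no leaves. By summation, there are length functions of arbitrarily small energy that give infinite length to all of its rays. This proves the lemma when $J_T$ was defined to be $0$. Otherwise, by \eqref{variation}, it applies to the set of irregular terminals, which is the union of the compact sets $\{U\le I-1/k\}$. We may therefore consider only regular terminals.

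Let $\ell$ be admissible for $\En_T(f)$. For regular $x$, let $\lambda_x=\ell_e/h_e$ on $\Delta_e$ for each edge $e$ above $x$, and let $\lambda_x=0$ on $(I,\infty)$. If $y\in Y_s(x)$ is regular, then
\[
|f(x)-f(y)|\le\int_0^s\lambda_x\,dt+\int_0^s\lambda_y\,dt.
\]
By \eqref{JT} and Hardy's inequality on $(0,\infty)$,
\[
\iint|f(x)-f(y)|^p\,dJ_T\lesssim\int\!\!\int_0^\infty\lambda_x^p\,ds\,d\omega(x)
=\sum_{h_e>0}\omega(\partial_eT)h_e^{1-p}\ell_e^p\le\sum_ew_e\ell_e^p .
\]

Conversely, let $f$ be continuous. Let $f_s(x)$ be its $\omega$--mean over $Y_s(x)$, and put
\[
m_x(s)=s\int_s^\infty f_t(x)\,\frac{dt}{t^2},\qquad D_x(s)=|f_s(x)-f(x)| .
\]
The cells $Y_s(x)$ shrink to $x$, so $m_x(s)\to f(x)$ as $s\to0$. For almost every $s$,
\[
|m_x'(s)|=\frac{|m_x(s)-f_s(x)|}s\le\frac{D_x(s)}s+\int_s^\infty D_x(t)\,\frac{dt}{t^2}.
\]
The dual Hardy inequality gives $\int_0^\infty|m_x'|^p\,ds\lesssim\int_0^\infty D_x(s)^ps^{-p}\,ds$.

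On $\Delta_e$, the function $m_x$ is the same for all regular $x\in\partial_eT$. So we may set $\ell_e=\int_{\Delta_e}|m_x'|\,ds$, with $\ell_e=0$ if $h_e=0$. The functions $m_x$ and $m_y$ agree at the level where the paths to $x$ and $y$ separate. Hence $|f(x)-f(y)|$ is at most the length of the path between $x$ and $y$. Finally, by the inequalities of H\"older and Jensen,
\[
\sum_ew_e\ell_e^p\le\int\!\!\int_0^\infty|m_x'|^p\,ds\,d\omega(x)\lesssim\iint|f(x)-f(y)|^p\,dJ_T .\qedhere
\]
\end{proof}

Let $f\in C(\partial\Omega)$, and let $a=(a_Q)_{Q\in\Mk}$ be real numbers. Define $f_a$ on the terminals to be $a_Q$ at $Q^*$, and to be $f(\xi)$ on a ray with limit $\xi$. Set
\[
\D(f,a)=\iint|f_a(x)-f_a(y)|^p\,d\mathcal J(x,y).
\]
Then $\D^{1/p}$ satisfies the triangle inequality in the pair $(f,a)$. Each marked cube has a bounded number of links, all to cubes of comparable weight. Giving length $|a_Q|$ to the edge at $Q^*$ in Lemma \ref{lem:tree}, we therefore get
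\begin{equation}\label{leaves}
\D(0,a)\lesssim\sum_{Q\in\Mk}w_Q|a_Q|^p .
\end{equation}

\begin{lemma}\label{lem:trace}
If $\delta$ and then $\tau$ are chosen small enough, then for all $u\in\A$,
\[
\D\big(u|_{\partial\Omega},(u[Q])_{Q\in\Mk}\big)\lesssim\int_\Omega g_u^p\,d\mu .
\]
\end{lemma}

\begin{proof}
We begin with a stopping time estimate. Given $0\le H\in L^p(X)$, let $\alpha(Q)$ be $\inf_QH$ rounded up to an integer power of $2$, or $0$ if the infimum is $0$. Set $\ell_H(Q)=r_Q\alpha(Q)$ if $\alpha(Q)$ exceeds the value of $\alpha$ at the parent of $Q$, and $\ell_H(Q)=0$ otherwise. In each system, the cubes at which $\alpha$ jumps to $2^k$ are disjoint and lie in $\{H>2^{k-1}\}$. Hence
\begin{equation}\label{stop1}
\sum_Qw_Q\ell_H(Q)^p\lesssim\int_XH^p\,d\mu .
\end{equation}
Along a chain of successive children $Q_0,Q_1,\dots$, the function $\alpha$ is nondecreasing. Summing a geometric series between its jumps gives
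\begin{equation}\label{stop2}
\sum_{j\ge0}r_{Q_j}\inf_{Q_j}H\lesssim r_{Q_0}\inf_{Q_0}H+\sum_{j\ge1}\ell_H(Q_j).
\end{equation}
We regard $\ell_H(Q)$ as the length of the edge above $Q$.

For a good cube $Q$, let $\Gamma_Q$ be the infimum of the energies of the length functions that give length at least $1$ to every descending path from $Q$ to a terminal. We claim that
\begin{equation}\label{smallcap}
\Gamma_Q\le w_Q .
\end{equation}
Let $B=B^Q$, $\varphi=\varphi^B$ and $H=M(M_q(g_\varphi\one_B))$. By \eqref{test}, with constants independent of $\delta$,
\[
\int_XH^p\,d\mu\lesssim\delta w_Q,\qquad|\varphi_Q-1|+r_Q\inf_QH\lesssim\delta^{1/p}.
\]
By \eqref{pointwise}, $|\varphi_P-\varphi_{P'}|\lesssim r_P\inf_PH$ whenever $P'$ is a child of $P\preceq Q$. Also, $\varphi_P\to0$ along any ray with limit in $\partial\Omega$.

Consider the length function that equals $\ell_H$ on the edges between cubes and $\varphi_P$ on the edge at $P^*$, for $P\preceq Q$. If $\delta$ is small, then \eqref{stop2} shows that a fixed multiple of it is admissible for $\Gamma_Q$. By \eqref{stop1} and \eqref{localhardy},
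\[
\Gamma_Q\le\big(C\delta+C(\delta)\tau\big)w_Q .
\]
We now fix $\delta$, and then $\tau$, so that \eqref{smallcap} holds.

Suppose that a length function admissible for $\Gamma_Q$ gives length $t$ to the edge leading to a good child $P$. By \eqref{smallcap}, its energy on that branch is at least
\[
w_Pt^p+(1-t)_+^p\Gamma_P\ge2^{1-p}\Gamma_P.
\]
As $b\ge2$, it follows that $r_Q^p\Gamma_Q\ge2\sum_Pr_P^p\Gamma_P$, the sum being over the good children. Thus the sum of $r_P^p\Gamma_P$ over the whole subtree at $Q$ is at most $2r_Q^p\Gamma_Q\le2\mu(Q)$.

Roots are marked, and \eqref{sparse} with $H=\one_R$ shows that the measures of the roots below a cube $R$ add up to at most $C\mu(R)$. Consequently, the sum of $r_Q^p\Gamma_Q$ over all good $Q\preceq R$ is at most $C\mu(R)$. For any measurable $H\ge0$, apply this to the maximal good cubes with $\inf_RH^p>t$ and integrate in $t$. The result is
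\begin{equation}\label{carleson}
\sum_{Q\text{ good}}r_Q^p\Gamma_Q\inf_QH^p\lesssim\int_XH^p\,d\mu .
\end{equation}

Now take $H=H_u$. For each good $Q$, choose a nearly extremal length function $\ell^Q$ for $\Gamma_Q$, and set
\[
\ell=\ell_H+\sup_Q\Big(r_Q\inf_QH\Big)\ell^Q .
\]
By \eqref{stop1} and \eqref{carleson}, the total energy of $\ell$ on all trees is at most $C\int_\Omega g_u^p\,d\mu$, up to an arbitrarily small error.

Let $f=u|_{\partial\Omega}$ and $a_Q=u[Q]$. By continuity, $u[P]\to f(\xi)$ along a ray with limit $\xi$. So if $x$ is a terminal below $Q$, then \eqref{neighbours} and \eqref{stop2} bound $|f_a(x)-u[Q]|$ by a constant times the $\ell$--length of the path from $Q$ to $x$. Apply this at the last common vertex of two terminals. It shows that a fixed multiple of $\ell$ is admissible for $\En_T(f_a)$ in every tree.

Lemma \ref{lem:tree} therefore controls the contribution of the measures $J_T$ to $\D(f,a)$. The contribution of the links is controlled by \eqref{neighbours} and \eqref{sparse}.
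\end{proof}

The next lemma is the geometric core of the extension. It lifts an arbitrary crosscut into the linked trees. Given $f\in C(\partial\Omega)$, we fix a compactly supported continuous extension $F$ of $f$ to $X$.

\begin{lemma}\label{lem:crosscut}
Suppose that $a_Q-F(x_Q)\to0$ as $r_Q\to0$, that $\D(f,a)<\infty$, and that $\eps>0$. Then there is a Borel function $g\ge0$ with $\int_Xg^p\,d\mu\lesssim\D(f,a)+\eps$ such that
\begin{equation}\label{crosscut}
|f(\xi)-f(\zeta)|\le\int_\gamma g\,ds\quad\text{for every crosscut $\gamma$ from $\xi$ to $\zeta$.}
\end{equation}
\end{lemma}

\begin{proof}
The function $f_a$ is continuous on each $\partial T$. By Lemma \ref{lem:tree}, there are length functions admissible for the $\En_T(f_a)$ whose total energy is at most $C\D(f,a)+\eps$.

For a good cube $Q$, let $\ell(Q)$ be the sum of the following quantities, when they are present: the length of the edge above $Q$, the length of the edge at $Q^*$, and the numbers $|a_Q-a_P|$ for $P$ linked to $Q$. Put
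\[
g=\sup_Q\frac{\ell(Q)}{r_Q}\one_{2B_Q}.
\]
Then $\int g^p\,d\mu\lesssim\sum_Qw_Q\ell(Q)^p\lesssim\D(f,a)+\eps$. We show that a fixed multiple of $g$ satisfies \eqref{crosscut}.

\emph{Stopping points.} Let $\gamma:[0,L]\to\overline\Omega$ be a crosscut. Let $O$ be the closure of
\[
\{(s,r):B(\gamma(s),r)\text{ is opaque}\}\cup\{(0,0),(L,0)\},
\]
and define
\[
\sigma(t)=\min_{(s,r)\in O}\big(r+K|t-s|\big).
\]
This function is $K$--Lipschitz, and $d_\Omega(\gamma(t))\le\sigma(t)\le K\min\{t,L-t\}$. The ball $B(\gamma(t),r)$ is transparent for $0<r<\sigma(t)$. The minimum is always attained at a pair $(s,\sigma(s))$ with $s$ in the set $Z_0=\{s:(s,\sigma(s))\in O\}$.

Let $I_s\subset[0,L]$ be the closed interval with centre $s$ and radius $\sigma(s)/(10K)$. Choose a maximal set $Z\subset Z_0$, containing $0$ and $L$, for which the intervals $I_s$ are disjoint. It has no accumulation point in $(0,L)$.

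For each $z\in Z_0$ there is $s\in Z$ with $I_s\cap I_z\ne\emptyset$, and this implies $\sigma(s)+K|z-s|\le2\sigma(z)$. Hence $\sigma(t)\ge\frac12\inf_{s\in Z}(\sigma(s)+K|t-s|)$. If $s<s'$ are consecutive points of $Z$, the Lipschitz property then gives
\begin{equation}\label{tent}
\sigma(t)\ge\tfrac12\min\big\{\sigma(s)+K(t-s),\ \sigma(s')+K(s'-t)\big\},\qquad s\le t\le s' .
\end{equation}

\emph{A tree joining consecutive stopping points.} Fix such $s<s'$. The largest value of the minimum in \eqref{tent} is
\[
R=\tfrac12\big(\sigma(s)+\sigma(s')+K(s'-s)\big)\ge\max\{\sigma(s),\sigma(s')\}.
\]
Let $\rho>0$ satisfy $\sigma(s)\le\rho\le R$, and put $t=s+(\rho-\sigma(s))/K$. By \eqref{tent}, the ball $B(\gamma(t),\rho/3)$ is transparent. The concentric ball of radius $\rho/15$ contains $B(\gamma(s),\rho/20)$. Taking $\rho=\max\{\sigma(s),80r_Q\}$, we see that
\begin{equation}\label{goodrange}
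\text{every cube $Q\ni\gamma(s)$ with }\ \frac{\sigma(s)}{bK}<r_Q\le\frac R{80}\ \text{ is good.}
\end{equation}
The same holds at $s'$.

Since $s'-s\le2R/K$, some cube $P$ contains both $\gamma(s)$ and $\gamma(s')$ and satisfies
\[
3R/K\le r_P\le3AR/K=R/80.
\]
Descend from $P$ through the cubes containing $\gamma(s)$. If $\sigma(s)>0$, stop at the cube $Q$ with $\sigma(s)/(bK)<r_Q\le\sigma(s)/K$. All cubes of the descent are good by \eqref{goodrange}. The last one is marked because $(s,\sigma(s))\in O$, and we end at the terminal $Q^*$. If $\sigma(s)=0$, the descent is a ray of good cubes with limit $\gamma(s)\in\partial\Omega$.

Do the same for $s'$. We obtain two terminals of one tree. Their values under $f_a$ differ by at most the sum of $\ell(Q)$ over the two descents.

\emph{The cost of the descents.} The interval $E=I_s\cup[s,s']\cup I_{s'}$ contains $[s,s+R/(10K)]$, because $\sigma(s')+K(s'-s)\ge R$. To each cube $Q$ of the first descent assign the interval
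\[
\left[s+\frac{r_Q}{60A},\ s+\frac{r_Q}{30A}\right]\subset E .
\]
These intervals have disjoint interiors, and $\gamma$ maps the one assigned to $Q$ into $2B_Q$. The second descent is symmetric. Thus the sum of $\ell(Q)$ over both descents is at most $120A\int_Eg(\gamma(t))\,dt$. As the consecutive pair varies, the intervals $E$ have overlap at most $3$.

Each $s\in Z\cap(0,L)$ has received two marked cubes, one from each side. They have the same generation and contain $\gamma(s)$, so they are equal or linked. The difference of their values is therefore at most $\ell(Q)$ for either of them.

If $0$ is isolated in $Z$, the first terminal has the value $f(\xi)$. Otherwise, as $s\to0$ in $Z$, the marked cubes shrink to $\xi$ and their values tend to $f(\xi)$. The same applies at $L$. Summing over the consecutive pairs gives $|f(\xi)-f(\zeta)|\lesssim\int_\gamma g\,ds$.
\end{proof}

\begin{lemma}\label{lem:continuous}
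If $f\in C(\partial\Omega)$ and a Borel function $0\le g\in L^p(\Omega)$ satisfy \eqref{crosscut}, then $\En(f)\le\int_\Omega g^p\,d\mu$.
\end{lemma}

\begin{proof}
We use McShane's formula
\[
u(x)=\min\left\{\max f,\ \inf\Big(f(\xi)+\int_\gamma g\,ds\Big)\right\},\qquad x\in\Omega,
\]
where $\gamma$ ranges over the paths that start at a point $\xi\in\partial\Omega$ and then run in $\Omega$ to $x$. The function $u$ is bounded and has $g$ as an upper gradient. Every function on $X$ with an upper gradient in $L^p$ is measurable \cite{jjrrs}. Applying this to $u$ times cutoff functions, we get $u\in N^{1,p}(\Omega)$.

By \eqref{crosscut}, $u$ tends to $f(\zeta)$ along every path in $\Omega$ that ends at $\zeta\in\partial\Omega$ and on which $g$ is integrable. This includes $p$--almost every path ending on the boundary.

It remains to make $u$ continuous. Let $\eps>0$. By a partition of unity and Lipschitz approximation, there is $u_0\in C(\Omega)$ such that $u_0-u$ lies in $N_0^{1,p}(\Omega)$ and has norm less than $\eps$. Choose Lipschitz functions $F_k$ with $|F_k-F|\le2^{-k}$, and write $[t]_r$ for the truncation of $t$ to $[-r,r]$. For $k\ge1$ we construct $u_k\in C(\Omega)$ such that $u_k-u\in N_0^{1,p}(\Omega)$ and $|u_k-F|\le2^{1-k}$ outside a compact subset of $\Omega$.

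Given $u_{k-1}$, let
\[
v=(u_{k-1}-F_k)-[u_{k-1}-F_k]_{2^{-k}} .
\]
This function tends to $0$ along $p$--almost every path ending on $\partial\Omega$, so $v\in N_0^{1,p}(\Omega)$. Choose a compactly supported Lipschitz function $v'$ with $\|v-v'\|_{N^{1,p}}<2^{-k}\eps$. Set $u_1=u_0-(v-v')$ if $k=1$, and
\[
u_k=u_{k-1}-[v-v']_{2^{2-k}}\qquad\text{if }k\ge2.
\]
For $k\ge2$ we have $|v|\le2^{2-k}$ near $\partial\Omega$. So in both cases $u_k=F_k+[u_{k-1}-F_k]_{2^{-k}}$ near $\partial\Omega$, as required.

The functions $u_k$ converge uniformly and in $N^{1,p}(\Omega)$. Their limit belongs to $\A$, equals $f$ on $\partial\Omega$, and is within $2\eps$ of $u$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $J(f)$ for the double integral in \eqref{mainformula}. Let $\xi_Q$ be independent random points with laws $\nu_Q$. By the definition of $J$,
\begin{equation}\label{expectation}
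J(f)=\mathbb E\,\D\big(f,(f(\xi_Q))_{Q\in\Mk}\big).
\end{equation}
If $u\in\A$ extends $f$, then the triangle inequality and \eqref{leaves} give
\[
J(f)\lesssim\D\big(f,(u[Q])\big)+\sum_{Q\in\Mk}w_Q\int|f-u[Q]|^p\,d\nu_Q\lesssim\int_\Omega g_u^p\,d\mu,
\]
by Lemmas \ref{lem:trace} and \ref{lem:measures}. Hence $J(f)\lesssim\En(f)$.

Conversely, suppose that $J(f)<\infty$ and put $\bar a_Q=\int f\,d\nu_Q$. By \eqref{expectation} and Jensen's inequality, $\D(f,\bar a)\le J(f)$. We will modify $\bar a$ slightly so that Lemma \ref{lem:crosscut} applies.

For $t>0$, let $\mathcal B_t=\{Q\in\Mk:|\bar a_Q-F(x_Q)|>t\}$. Choose a Lipschitz function $u$ with $|u-F|<t/4$. All but finitely many $Q\in\mathcal B_t$ satisfy $|u[Q]-u(x_Q)|<t/4$, and hence $|\int u\,d\nu_Q-u[Q]|>t/4$. By \eqref{transport}, it follows that $\sum_{Q\in\mathcal B_t}w_Q<\infty$.

Given $\eps>0$, remove finitely many cubes from each $\mathcal B_{1/k}$, $k\ge1$, so that the union $\mathcal B$ of what remains has $\sum_{Q\in\mathcal B}w_Q<\eps$. Let $a_Q=F(x_Q)$ for $Q\in\mathcal B$, and $a_Q=\bar a_Q$ otherwise. Then $a_Q-F(x_Q)\to0$ as $r_Q\to0$. By \eqref{leaves},
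\[
\D(f,a)\lesssim J(f)+\eps\sup|F|^p.
\]
Applying Lemmas \ref{lem:crosscut} and \ref{lem:continuous} and letting $\eps\to0$, we obtain $\En(f)\lesssim J(f)$.
\end{proof}

When the visible boundary is large, John paths replace the trees. The chaining estimate at the start of the next proof is of the kind used in \cite{kl,lehrback,egks}. The new point is that the resulting local estimates add up to a norm that also controls an extension.

\begin{proof}[Proof of Theorem \ref{main2}]
Constants may now depend on $c,\theta,C_0$. Put $\eps=(p-\theta)/2$. Choose a maximal family of points $z_i\in\Omega$ for which the balls $B(z_i,d_i/100)$ are disjoint, where $d_i=d_\Omega(z_i)$. Let
\[
W_i=B(z_i,d_i/20),\qquad w_i=\mu(W_i)d_i^{-p}.
\]
The balls $\frac12W_i$ cover $\Omega$, and the balls $10W_i$ have bounded overlap. Let $\{\psi_i\}$ be a partition of unity subordinate to $\{W_i\}$, with $\psi_i$ being $C/d_i$--Lipschitz.

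\emph{Traces.} Let $u\in D^p(\Omega)$, and let $\bar u(z)$ be its mean over $B(z,d_\Omega(z)/10)$. Set $\ell_i=d_i(\fint_{10W_i}g_u^p\,d\mu)^{1/p}$, so that $\sum_iw_i\ell_i^p\lesssim\int_\Omega g_u^p\,d\mu$.

By adding an initial geodesic, we can represent any $\gamma\in\V_z$ by a $(3c+1)$--John path from $z$ to a boundary point $\xi$. Pick points $y_0=z,y_1,\dots$ on it so that the subpath from $y_j$ to $y_{j+1}$ has length $d_\Omega(y_j)/10$. The length remaining after $y_j$ is comparable to $d_\Omega(y_j)$, and so it decreases geometrically. If $y_j\in W_i$, then by \eqref{pp} the oscillation of $\bar u$ on that subpath is at most $C\ell_i$.

For a large $\lambda=\lambda(c)$, let $\mathcal I(z)=\{i:d_i+d(z,z_i)\le\lambda d_\Omega(z)\}$ and
\[
m_z=\sup_{i\in\mathcal I(z)}\left(\frac{d_\Omega(z)}{d_i}\right)^{\eps}\ell_i^p\,\one_{\lambda W_i}.
\]
If $m_z(\xi)<\infty$, then summing a geometric series shows that $Tu(\gamma)$ exists and that $|Tu(\gamma)-\bar u(z)|^p\lesssim m_z(\xi)$. By the countable subadditivity of content,
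\begin{equation}\label{localtrace}
\frac1{d_\Omega(z)^p}\int m_z\,d\Ha_z\lesssim\frac1{\mu(B(z,d_\Omega(z)))}\sum_{i\in\mathcal I(z)}\left(\frac{d_i}{d_\Omega(z)}\right)^{\eps}w_i\ell_i^p<\infty .
\end{equation}
Since $\V=\bigcup_i\V_{z_i}$, the trace exists almost everywhere.

Integrate \eqref{localtrace} over $z$. For fixed $i$, the points with $i\in\mathcal I(z)$ and $d_\Omega(z)\approx2^kd_i$ contribute at most $C2^{-k\eps}w_i\ell_i^p$, and only $k\ge-C$ occur. Therefore
\begin{equation}\label{globaltrace}
\|Tu\|_\V^p\le\int_\Omega\frac1{d_\Omega(z)^p}\int_{\V_z}|Tu-\bar u(z)|^p\,d\Ha_z\,d\mu(z)\lesssim\int_\Omega g_u^p\,d\mu .
\end{equation}

\emph{The kernel.} If $Tu=0$ almost everywhere, then \eqref{globaltrace} and \eqref{visible} give $\bar u/d_\Omega\in L^p(\Omega)$. By \eqref{pp} on the balls $10W_i$, also $u/d_\Omega\in L^p(\Omega)$. Then the compactly supported functions $u\min\{1,(kd_\Omega-1)_+\}$ converge to $u$ in $N^{1,p}(\Omega)$, so $u\in N_0^{1,p}(\Omega)$.

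Conversely, suppose that compactly supported functions $u_k$ converge to $u$ in $N^{1,p}(\Omega)$. Then $Tu=T(u-u_k)$. Applying \eqref{localtrace} to $u-u_k$ and letting $k\to\infty$ gives $\int_{\V_z}|Tu|^p\,d\Ha_z=0$ for every $z$. This proves (ii).

\emph{Extension.} Let $\|f\|_\V<\infty$ and $\kappa>0$. Choose $x_i\in W_i$ and $a_i\in\R$ such that
\[
o_i^p:=\int_{\V_{x_i}}|f-a_i|^p\,d\Ha_{x_i}\quad\text{satisfy}\quad\sum_iw_io_i^p\lesssim\|f\|_\V^p+\kappa .
\]
If $W_i$ meets $W_j$, then $x_i\in B(x_j,d_\Omega(x_j)/2)$. So the $c$--John paths from $x_i$ belong to both $\V_{x_i}$ and $\V_{x_j}$. On each such path, one of $|f-a_i|$ and $|f-a_j|$ is at least $|a_i-a_j|/2$. As $\Ha_{x_i}\approx\Ha_{x_j}$, condition \eqref{visible} yields $|a_i-a_j|\lesssim o_i+o_j$. Consequently, $u=\sum_ia_i\psi_i$ satisfies
\[
\int_\Omega g_u^p\,d\mu\lesssim\sum_iw_io_i^p\lesssim\|f\|_\V^p+\kappa .
\]

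To identify its trace, let $E_i=\{\gamma\in\V_{x_i}:|f(\gamma)-a_i|^p>d_i^\eps\}$. The unnormalized content of $E_i$ is at most
\[
C\mu(W_i)d_i^{-\theta-\eps}o_i^p=Cd_i^\eps w_io_i^p.
\]
These numbers are summable, so almost every $\gamma\in\V$ lies in only finitely many $E_i$. If $z$ lies on a $c$--John path representing $\gamma$, then $\gamma\in\V_{x_i}$ for every $W_i$ that meets $B(z,d_\Omega(z)/10)$. Hence $\bar u(z)\to f(\gamma)$ along almost every $\gamma$. Together with \eqref{globaltrace}, this proves (iii).

Finally, let $f\in C(\partial\Omega)$. If $u\in\A$ extends $f$, then $Tu=f$, and \eqref{globaltrace} gives $\|f\|_\V^p\lesssim\En(f)$. In the extension above, we may take $a_i$ between the infimum and the supremum of $f$ on $\V_{x_i}$. The endpoints of these paths lie within distance $Cd_i$ of $z_i$. The extension is then continuous on $\overline\Omega$ and equals $f$ at every boundary point, visible or not. This proves (i).
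\end{proof}

\section{Necessity of Assumptions}

Theorem \ref{main} needs no geometric hypothesis, but the explicit formula of Theorem \ref{main2} does. The first example shows that without \eqref{visible}, the visible boundary may miss all of the energy. It repeats at all scales the puncturing used in \cite[Section 5]{gk}. The second shows that $\theta<p$ is needed even for a ball.

\begin{theorem}
Let $1<p\le n$. There are a bounded domain $\Omega\subset\R^n$ and $f\in C(\partial\Omega)$ such that $\En(f)>0$, while $\|f\|_\V=0$ for all $c\ge1$ and $0<\theta<p$.
\end{theorem}

\begin{proof}
For $k\ge1$, let $P_k$ be a finite $4^{-k}$--dense subset of $\partial B(0,1-2^{-k})$, and put $\Omega=B(0,1)\setminus\bigcup_kP_k$. A path from a point of $\Omega$ to the unit sphere crosses all but finitely many of these spheres. At the $k$th crossing, $d_\Omega\le4^{-k}$ and the remaining length is at least $2^{-k}$. No such path is John.

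The visible boundary is therefore countable. Since $\theta<n$, it has zero content, and $\|f\|_\V=0$ for every $f$. On the other hand, the punctures are removable for $W^{1,p}$. So \eqref{gagliardo} for the ball shows that $f(x)=x_1$ has $\En(f)>0$.
\end{proof}

\begin{theorem}
Let $1<p\le n$, $\Omega=B(0,1)\subset\R^n$, $c\ge1$ and $\theta=p$. Then \eqref{visible} holds, but there is no constant $C$ such that $\|f\|_\V^p\le C\En(f)$ for all $f\in C(\partial\Omega)$.
\end{theorem}

\begin{proof}
We make one restriction in the first assertion: if $p<n$, then \eqref{visible} is claimed only for $c\ge2$, which suffices for the counterexample. For such $c$, a spherical cap of radius comparable to $d_\Omega(z)$ is reached from $z$ by $c$--John segments, and \eqref{visible} follows because $n-p\le n-1$. If $p=n$, a nearest boundary point suffices for every $c\ge1$.

Fix $e\in\partial\Omega$ and let $f(\xi)=(1-|\xi-e|/\rho)_+$ for small $\rho>0$. Then $\En(f)\lesssim\rho^{n-p}$. Let $100\rho<r<\frac12$ and $z\in B((1-r)e,r/10)$. Radial segments are $1$--John, so the endpoints of $\V_z$ include $\partial\Omega\cap B(e,r/4)$. Within this cap, both $\{f\ge\frac12\}$ and $\{f=0\}$ have $\Ha_z$--content at least a constant times $(\rho/r)^{n-p}$. Thus $\osc(f,z)^p\gtrsim(\rho/r)^{n-p}$.

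Each dyadic value of $r$ in this range contributes at least a constant times $\rho^{n-p}$ to $\|f\|_\V^p$. Hence $\|f\|_\V^p\gtrsim\rho^{n-p}\log(1/\rho)$, and letting $\rho\to0$ completes the proof.
\end{proof}

\end{document}
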